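\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic*),font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ACO}{\mathbf{AC}^0}
\newcommand{\ACCO}{\mathbf{ACC}^0}
\newcommand{\TCO}{\mathbf{TC}^0}
\newcommand{\NCI}{\mathbf{NC}^1}
\newcommand{\SD}{\text{\normalfont\scshape SizeDepth}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\MOD}{\mathrm{MOD}}
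\newcommand{\cd}{\leq_{\mathrm{cd}}}
\newcommand{\cdeq}{\equiv_{\mathrm{cd}}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\least}{least}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Constant-Depth Alignment and\\ Visibly Pushdown Languages of\\ Intermediate Circuit Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The circuit complexity of regular languages is governed by gap theorems. We show that
the gap above $\mathbf{AC}^0$ fills up completely for visibly pushdown languages.
For every non-decreasing function $T$ with $1\leq T(n)\leq n$ that is computable in
space $O(\log n)$, we construct a one-turn visibly pushdown language that is
constant-depth equivalent to computing the majority of the first $T(n)$ of $n$ bits.

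It follows that some visibly pushdown language lies outside $\mathbf{AC}^0$ although
no modular counting language reduces to it. Every well-behaved growth rate between
$1$ and $\log n/\log\log n$ is the optimal depth of polynomial-size circuits for some
visibly pushdown language. Every countable partial order embeds into these languages
under constant-depth reducibility.

The upper bounds rest on an alignment theorem: given two differently spaced copies of
a word, $\mathbf{AC}^0$ circuits can tell which positions correspond to each other.
Our results refute two conjectures of G\"oller and Grosshans.
\end{abstract}

\tableofcontents

\section{Introduction}

Which complexities can the language of an automaton have when it is computed by
Boolean circuits of unbounded fan-in? For finite automata the known answers are short
lists. G\"oller and Manuel~\cite{GM26a} ask which circuit complexity classes occur
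among the regular languages and whether they can be separated. They prove that there
is nothing between a constant and a logarithmic number of gates, and in a sequel they
obtain a trichotomy~\cite{GM26b}. When depth is taken into account, the basic gap
theorem is due to Barrington, Compton, Straubing and Th\'erien~\cite{BCST92}: either a
regular language is in $\ACO$, or counting modulo some $m\geq2$ reduces to it. Hence
the optimal depth of polynomial-size circuits for a regular language is either
constant or of order $\log n/\log\log n$.

The natural next class is that of the visibly pushdown languages
(VPLs)~\cite{Mehlhorn80,AM04}, in which the input letter determines whether the
automaton pushes or pops. Like the regular languages, they form a Boolean algebra,
are recognized by finite algebras and lie in $\NCI$~\cite{Dymond88}. Krebs, Lange and
Ludwig~\cite{KLL15} classified the visibly counter languages in $\ACO$. G\"oller and
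Grosshans~\cite{GG26} extended the gap theorem to all VPLs, up to one exceptional
class whose members they call \emph{intermediate}. The simplest of these are the
languages $\calL_{k,l}$, for positive integers $k\neq l$, generated by
\begin{align}
S\ \to\ ac^{k-1}Sb_1\ \mid\ ac^{l-1}Sb_2\ \mid\ \varepsilon.\label{E Lkl}
\end{align}
They left open, for every intermediate VPL, whether it is in $\ACO$. In particular it
remained open whether the gap theorem holds for VPLs, or whether some VPL really has
intermediate complexity.

In this paper we show that the gap theorem fails, and that it cannot be repaired by
adding finitely many cases.

\subsection{Our contribution}

\paragraph{Spectrum Theorem}
Call $T:\N_{>0}\to\N_{>0}$ \emph{admissible} if it is non-decreasing, $T(n)\leq n$,
and $T(n)$ is computable from $1^n$ in space $O(\log n)$. Let
\[
\MAJ_T=\{z\in\{0,1\}^+\mid\text{more than half of the first $T(|z|)$ letters of $z$ are $1$}\}.
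\]
These languages interpolate between a trivial problem and a $\TCO$-complete one.
\begin{itemize}
\item (Theorem~\ref{T spectrum}) For every admissible $T$ there is a one-turn VPL
$L_T$ that is constant-depth equivalent to $\MAJ_T$.
\end{itemize}
A visibly pushdown automaton cannot evaluate $T$ on the length of its input, so this
is not a matter of padding. The automaton for $L_T$ only checks that the two halves of
its input list neighbouring vertices of a fixed infinite graph. The function $T$ is
encoded in which vertices of that graph are connected.

\paragraph{Intermediate Complexities}
We derive the following.
\begin{itemize}
\item (Corollary~\ref{C intermediate}) There is a VPL that is not in $\ACO$, nor in
$\ACO[p]$ for any prime $p$, and to which no regular language outside $\ACO$ reduces.
\item (Corollary~\ref{C depth}) For every well-behaved $D$ between $1$ and
$\log n/\log\log n$, some VPL has polynomial-size circuits of depth $O(D)$ but none of
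depth $o(D)$. Examples are $\log^*n$, $\log\log n$ and $\sqrt{\log n}$. Since VPLs are
in $\NCI$, no larger rate can occur.
\item (Corollary~\ref{C orders}) Every countable partial order embeds into the
one-turn VPLs under constant-depth reducibility.
\item (Corollary~\ref{C conjectures}) Both conjectures of~\cite{GG26} on intermediate
VPLs are false.
\end{itemize}

\paragraph{Alignment Theorem}
The difficult direction of the Spectrum Theorem is the upper bound. A circuit must
match the letters pushed in the first half of the input with those popped in the
second half, although the two halves are spaced differently and exact counting is not
available.
\begin{itemize}
\item (Theorem~\ref{T align}) Suppose that a word is given twice, each copy annotated
with the prefix sums of its own letter weights and with serial numbers that break
ties. Then the correspondence between the positions of the two copies is computable
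in $\ACO$.
\item (Corollary~\ref{C Lkl}) In particular, every $\calL_{k,l}$ is in $\ACO$.
\end{itemize}
To show that two positions do not correspond, we look for a feature of the word that
is near both of them and that each copy can locate. If there is none, then the word
consists locally of lexicographically sorted blocks, and the question becomes the same
question inside one block. An averaging argument shows that the error of approximate
counting hardly grows in this step. The whole recursion has a description of
$O(\log n)$ bits, so it can be guessed and then checked in parallel.

\subsection{Related work}

\paragraph{Visibly Pushdown Languages and $\ACO$}
The closest earlier work is~\cite{GG26}. Its main theorem says that every VPL is in
$\ACO$, or is $\ACCO(m)$-hard for some $m\geq2$, or is constant-depth equivalent to a
finite disjoint union of intermediate VPLs. The authors conjecture that no
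intermediate VPL is in $\ACCO$ or $\TCO$-hard, and that either all or none of them are
in $\ACO$. We use their theorem only in Corollary~\ref{C conjectures}.

\paragraph{Degrees and Configuration Graphs}
Obtaining intermediate problems by padding a hard one goes back to
Ladner~\cite{Ladner75}, and embedding Boolean algebras through sparse sets of input
lengths is standard for polynomial-time degrees~\cite{AmbosSpies85}. Our contribution
is that the padded problems are realized by visibly pushdown automata. Encoding
machine computations in a synchronous relation, or in a visibly pushdown language, is
also a known idea; see~\cite{BFM23,Kopczynski16} for its use in separability problems.

\paragraph{Symmetry Breaking in Words}
Selecting the least factor in a window is the idea behind winnowing~\cite{SWA03}.
String synchronizing sets~\cite{KK19} make such a selection outside periodic regions,
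and passing to the position of a first mismatch is the step of deterministic coin
tossing~\cite{CV86}. The proof of Lemma~\ref{L local} borrows from all three. Those
methods have access to exact distances between positions, which our circuits lack.

\subsection{Organization of this paper}

Notation and the results we cite are collected in \S\,\ref{S Prelim}. The Alignment
Theorem is proved in \S\,\ref{S Align} and the Spectrum Theorem in
\S\,\ref{S Spectrum}. Its consequences are derived in \S\,\ref{S Discussion}, and
\S\,\ref{S Conclusion} lists what remains open.

\section{Preliminaries}\label{S Prelim}

We write $[i,j]$ for $\{i,\dots,j\}$. Logarithms are to base $2$. A function is
\emph{monotone} if it is non-decreasing or non-increasing.

\subsection{Words and Languages}

A word $Z=Z_0\cdots Z_{m-1}$ has \emph{positions} $0,\dots,m-1$ and \emph{cuts}
$0,\dots,m$. For cuts $x\leq y$ let $Z[x,y)=Z_x\cdots Z_{y-1}$. We write $X\pre Y$ if
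$X$ is a prefix of $Y$, $\lcp(X,Y)$ for the longest common prefix, and $X^R$ for the
reversal of $X$. In the lexicographic order a proper prefix of a word precedes that
word. If $X\geq Y\geq Z$ lexicographically, then
\begin{align}
|\lcp(X,Z)|=\min\{|\lcp(X,Y)|,\ |\lcp(Y,Z)|\}.\label{E lcp}
\end{align}
A number $\pi\geq1$ is a \emph{period} of $Z$ if $Z_i=Z_{i+\pi}$ whenever both letters
exist. A non-empty word is \emph{primitive} if it is not a power of a shorter word. We
use two classical facts~\cite{Lothaire}. Commuting words are powers of a common word.
A word of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period
$\gcd(\pi,\pi')$ (Fine and Wilf).

A \emph{visibly pushdown automaton} is a pushdown automaton whose input alphabet is
partitioned into call, return and internal letters. It pushes one symbol on a call,
pops one symbol on a return, and leaves the stack unchanged on an internal letter. As
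in~\cite{GG26} it accepts in a final state with empty stack, and its language is
called a \emph{VPL}. A VPL is \emph{one-turn} if in its words no call follows a return.

\subsection{Circuit Complexity}

Circuits are nonuniform and have NOT gates and AND and OR gates of unbounded fan-in.
As in~\cite{GM26a}, $\SD(\mathcal F,\mathcal G)$ is the class of languages with
circuit families whose size is in $\mathcal F$ and whose depth is in $\mathcal G$.
Thus $\ACO=\SD(n^{O(1)},O(1))$, and we use the same name for functions and relations.
We freely use that every function of $O(\log n)$ bits is in $\ACO$, and that $\ACO$ is
closed under composition and under quantification over $O(\log n)$ bits.

The language $\MOD_m$ consists of the bit strings whose number of ones is divisible by
$m$, and $\ACO[p]$ allows $\MOD_p$ gates. We write $K\cd L$ if $K$ has circuits of
constant depth and polynomial size with oracle gates for $L$~\cite{CSV84}, and
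$K\cdeq L$ if $K\cd L$ and $L\cd K$. Oracle gates may feed other oracle gates, so this
is more liberal than the truth-table reducibility of~\cite{GG26}.

\begin{remark}\label{R count}
By fixing some of its inputs, a $\MAJ_T$ gate of length $n$ computes any threshold of
$\lfloor T(n)/2\rfloor$ bits. Adding up constantly many such counts, one can count the
ones among $O(T(n))$ bits in $\ACO$ with an oracle for $\MAJ_T$.
\end{remark}

\begin{fact}[Approximate Counting~\cite{Ajtai93}]\label{F approx}
For every $k\in\N$ there are $\ACO$ circuits that map each string of $n$ bits with $r$
ones to integers $\lo\leq r\leq\hi$ such that $\hi-\lo\leq r/(\log n)^k$.
\end{fact}

\begin{fact}[Razborov--Smolensky~\cite{Razborov87,Smolensky87,Smolensky93}]\label{F RS}
Let $p\neq q$ be primes. Consider a circuit of size $S\geq2$ and depth $d\geq1$ that
may also use $\MOD_p$ gates and arbitrary gates depending on at most $t\geq1$ inputs.
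If it computes majority or $\MOD_q$ on $r$ bits, then $r\leq(t+\log S)^{O(d)}$, where
the constant depends only on $p$ and $q$.
\end{fact}

Fact~\ref{F RS} is usually stated without the gates on $t$ inputs. Such a gate is
a polynomial of degree at most $t$ over $\mathbb F_p$. The circuit therefore has
probabilistic polynomials of degree $(t+\log S)^{O(d)}$ with any fixed error, whereas
the two functions require degree $\Omega(\sqrt r)$.

\section{Aligning Words in Constant Depth}\label{S Align}

The Alignment Theorem is stated in \S\,\ref{S Listings}. The only combinatorics on
words that it needs is Lemma~\ref{L local} in \S\,\ref{S Probes}. In
\S\,\ref{S Claims} we set up rules for refuting a wrong alignment, in
\S\,\ref{S Short} we show that they make quick progress, and in
\S\,\ref{S Proof Align} we turn them into a circuit.

\subsection{Alignment Theorem}\label{S Listings}

\begin{definition}[Listing]
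Let $w$ be a word of length at most $n$ over the alphabet $[0,n]$. An
\emph{$n$-listing} of $w$ is an array with slots $1,\dots,n$. The positions of $w$
occupy $|w|$ of the slots in increasing order, and the other slots are empty. The slot
of position $i$ stores, in binary,
\begin{itemize}
\item the \emph{letter} $w_i$,
\item the \emph{coordinate} $\beta_i=\lambda(w_0)+\dots+\lambda(w_i)$, and
\item the \emph{serial number} $\sigma_i=|\{j\leq i\mid(w_j,\beta_j)=(w_i,\beta_i)\}|$.
\end{itemize}
Here $\lambda:[0,n]\to\mathbb Z$ is any function for which all coordinates lie in
$[-n,n]$. It is not stored. We put $\beta_{-1}=0$.
\end{definition}

The number $i$ is not stored either. Two listings of a word may use different slots
and different functions $\lambda$.

\begin{theorem}[Alignment]\label{T align}
There are $\ACO$ circuits that, given two $n$-listings of the same word, determine for
every slot of the first and every slot of the second whether the two hold the same
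position of the word.
\end{theorem}

\begin{corollary}\label{C Lkl}
For all positive integers $k\neq l$ the language $\calL_{k,l}$ of (\ref{E Lkl}) is in
$\ACO$.
\end{corollary}
\begin{proof}
Check that the input is $uv$ with $u\in\{ac^{k-1},ac^{l-1}\}^*$ and
$v\in\{b_1,b_2\}^*$. The blocks of $u$ spell a word over $\{1,2\}$. We list it by
storing each letter in the slot where its block ends, with that slot as coordinate and
with serial number $1$; here $\lambda(1)=k$ and $\lambda(2)=l$. We list the word
spelled by $v^R$ likewise, with $\lambda=1$. Run the circuit of Theorem~\ref{T align}
and accept if its output is a bijection between the occupied slots that preserves
order and letters. Such a bijection exists only if the two words are equal, and in
that case the circuit finds it.
\end{proof}

A circuit refers to the cut $x\geq1$ of $w$ by its \emph{address}, the slot of
position $x-1$. The cut $0$ has address $0$. A \emph{segment} is a pair of cuts
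$x\leq y$ of one listing, and we identify it with the factor $w[x,y)$. Cuts of one
listing can be compared through their addresses. The next lemma says that its segments
can be compared too.

\begin{lemma}\label{L factors}
The following are computable in $\ACO$ from a listing of $w$.
\begin{enumerate}
\item Whether two segments are equal as words.
\item For cuts $o\leq x'<x$ such that $U=w[x',x)$ is primitive, the largest $j$ such
that $U^j$ is a suffix of $w[o,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the segment $w[x,y)$, tag position $i$ with the triple
$(w_i,\ \beta_i-\beta_{x-1},\ \sigma_i-\sigma_j)$, where $j$ is the first position of
the segment with $(w_j,\beta_j)=(w_i,\beta_i)$. The tags within a segment are
distinct, and their sequence depends only on the word $w[x,y)$ and on $\lambda$. So
two segments are equal if, and only if, they have the same tags and every two tags
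appear in the same order in both. This is an $\ACO$ condition.

(2) Since $U$ is primitive, a word $V$ is in $U^+$ if, and only if, $V=UV'=V'U$ for
some $V'$. By (1) we can thus find the least cut $y\geq o$ with $w[y,x)\in U^+$. If
$\beta_{x-1}\neq\beta_{x'-1}$, then
$j=(\beta_{x-1}-\beta_{y-1})/(\beta_{x-1}-\beta_{x'-1})$. Otherwise all copies of $U$
in $w[y,x)$ carry the same sequence of coordinates. Then $j$ is the number of
positions of $w[y,x)$ with letter $w_{x-1}$ and coordinate $\beta_{x-1}$, divided by
the number of such positions of $w[x',x)$. Both numbers can be read off the serial
numbers.
\end{proof}

By (1), the prefix order, the lexicographic order and longest common prefixes of
segments of one listing are in $\ACO$ as well.

\subsection{Probes}\label{S Probes}

For cuts $a,x<r$ of a word $Z$, let $\least(a,x,r)$ be the lexicographically least of
the words $Z[i,r)$, where $i$ ranges over the cuts between $a$ and $x$ inclusive. We
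allow $x<a$.

\begin{definition}[Probe]
A \emph{probe} is one of the following five partial functions of a word $Z$ and of
cuts of $Z$. The last cut $x$ is the \emph{variable}; the others are
\emph{parameters}.
\begin{itemize}
\item $G(a,b,r,x)=\lcp(\least(a,b,r),\least(a,x,r))$.
\item $P_1(a,x)$, for $a<x$, is the largest $j$ such that $U^j$ is a suffix of
$Z[0,x)$. Here $U$ is the suffix of $Z[a,x)$ whose length is the least period of
$Z[a,x)$.
\item $P_2(a,b,r,x)$ is $1$ if $\least(a,x,r)=\least(a,b,r)$, and $0$ otherwise.
\item $P_3(a,b,b',r,x)$ is $1$ if $G(a,b,r,x)=G(a,b,r,b')$, and $0$ otherwise.
\item $P_4(a,b,r,x)$ is the letter that follows $G(a,b,r,x)$ in $\least(a,x,r)$.
\end{itemize}
The probes $P_1,\dots,P_4$ are called \emph{numerical}.
\end{definition}

A probe depends only on the prefix of $Z$ up to its largest cut. The probe $G$ depends
only on the factor between its smallest and its largest cut.

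If $Z$ is a segment of a listing, then all probes are computable in $\ACO$ by
Lemma~\ref{L factors}. For $P_1$, note that $U=Z[x',x)$ for the largest $x'<x$ such
that $Z[a,x')$ is a suffix of $Z[a,x)$, and that $U$ is primitive. The value of $G$ is
returned as the segment that starts where $\least(a,b,r)$ starts.

The next lemma says that in every region of every word, some probe detects the
location of its variable while being insensitive to errors in its parameters.

\begin{lemma}[Local Structure]\label{L local}
Let $R\geq1$ and let $W$ be an interval of $800R+1$ cuts of a word $Z$. There are a
probe $F$, parameters $a_1,\dots,a_k$, a cut $c$ and a function $t$ on $[c-R,c+R]$
with the following properties.
\begin{enumerate}
\item All integers within distance $R$ of one of $a_1,\dots,a_k,c$ lie in $W$.
\item $F(\tilde a_1,\dots,\tilde a_k,x)=t(x)$ whenever $|x-c|\leq R$ and
$|\tilde a_i-a_i|\leq R$ for all $i$.
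\item $t$ is monotone, with respect to $\pre$ if $F=G$, and $t(c-1)\neq t(c+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=\min W$ and $\Lambda=31(4R+1)$, so that $5\Lambda+2R\leq800R$. The \emph{zone}
is the interval $[u,u+\Lambda-1]$. The \emph{key} of a cut $i$ in the zone is
$Z[i,i+4\Lambda)$. In each case below, Point (1) is clear from the choices made.

\medskip\noindent
\emph{Case 1: two cuts $i<i'$ of the zone have the same key.}
The least period $\pi$ of this key is at most $i'-i<\Lambda$. Every factor of the key
of length at least $2\Lambda$ has least period $\pi$. Indeed, by Fine and Wilf a
smaller period of the factor would yield a period that properly divides $\pi$, and
this would be a period of the whole key.

Let $v$ be the least cut such that $Z[v,i+4\Lambda)$ has period $\pi$. Put $a=i+R$ and
choose $c\in[i+2\Lambda+3R,\ i+3\Lambda+3R]$ with $\pi\mid c-v$. If
$|\tilde a-a|\leq R$ and $|x-c|\leq R$, then $Z[\tilde a,x)$ is a factor of the key of
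length at least $2\Lambda$. Hence $P_1(\tilde a,x)=\lfloor(x-v)/\pi\rfloor$, which is
monotone in $x$ and changes between $c-1$ and $c$.

\medskip
From now on all keys are distinct. We put $r=u+5\Lambda+R$. For $|\tilde r-r|\leq R$,
the words $Z[i,\tilde r)$ with $i$ in the zone are ordered like their keys, and two
distinct ones have the same longest common prefix as their keys. So the error in $r$
is irrelevant. What follows uses only the sequence of keys and is symmetric under
reflecting the zone. Divide the zone into $31$ \emph{blocks} of $4R+1$ cuts each, and
call the least key in a block its \emph{minimum}.

\medskip\noindent
\emph{Case 2: the minimum of some block is smaller than the minima of both of its
neighbours.}
Let $c$ be the cut where it is attained, and let $a$ and $b$ be the midpoints of the
left and the right neighbour. For arguments as in Point (2) we have
$\tilde a<x<\tilde b$, and the least key in $[\tilde a,\tilde b]$ is that of $c$. So
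$P_2(\tilde a,\tilde b,\tilde r,x)=1$ if, and only if, $x\geq c$.

\medskip
If Case 2 does not apply, then the minima first increase and then decrease, so they
are strictly monotone on $16$ consecutive blocks $B_0,\dots,B_{15}$. By symmetry
assume that they decrease. Let $a$ be the midpoint of $B_0$. For
$x\in B_2\cup\dots\cup B_{15}$ and $\tilde a\in B_0$, the least key $\mu(x)$ in
$[\tilde a,x]$ is attained outside $B_0$ and therefore does not depend on $\tilde a$.
The function $\mu$ is non-increasing. Put $g(x,y)=|\lcp(\mu(x),\mu(y))|$. By
(\ref{E lcp}),
\begin{align}
g(x,z)=\min\{g(x,y),g(y,z)\}\quad\text{for }x\leq y\leq z.\label{E g}
\end{align}
For $j\in[0,13]$ let $z_j$ be the last cut of $B_{j+2}$. The keys $\mu(z_j)$ are block
minima and hence distinct. For $j\in[1,13]$ let $D_j=[z_{j-1},z_j]$, let
$\nu_j=g(z_{j-1},z_j)$, and let $b_j$ be the midpoint of $B_{j+2}$. Then
$\nu_j<4\Lambda$, and $g(x,y)\geq\nu_j$ for all $x,y\in D_j$.

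\medskip\noindent
\emph{Case 3: $\nu_{j-1}>\nu_j\leq\nu_{j+1}$ for some $j$.}
Put $b=b_{j-1}$ and $b'=b_{j+1}$, and let $c$ be the least cut in $D_j$ with
$g(z_{j-1},c)=\nu_j$. For arguments as in Point (2) we have $\tilde b\in D_{j-1}$,
$\tilde b'\in D_{j+1}$ and $\tilde b\leq x\leq\tilde b'$. By (\ref{E g}) we get
$g(\tilde b,\tilde b')=\nu_j$, and $g(\tilde b,x)=\nu_j$ if, and only if, $x\geq c$.
The two words compared by $P_3$ are prefixes of the same word. So
$P_3(\tilde a,\tilde b,\tilde b',\tilde r,x)=1$ if, and only if, $x\geq c$.

\medskip\noindent
\emph{Case 4: none of the above.}
The sequence $\nu_1,\dots,\nu_{13}$ is first non-decreasing and then decreasing, so it
is monotone on seven consecutive indices. Suppose $\nu_j\geq\dots\geq\nu_{j+6}$; the
other direction is the mirror image. Put $b=b_j$. For $\tilde b\in D_j$ and
$x\in[z_{j+1},z_{j+6}]$ we have
$g(z_j,x)\leq\nu_{j+1}\leq\nu_j\leq g(\tilde b,z_j)$. Hence
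\[
G(\tilde a,\tilde b,\tilde r,x)=\lcp(\mu(z_j),\mu(x)).
\]
This prefix of $\mu(z_j)$ does not depend on the errors and can only get shorter as
$x$ grows. At $x=z_i$ its length is $\nu_i$, for $i\in[j+1,j+6]$.

If $\nu_{j+2}>\nu_{j+5}$, then it changes at some $c\in[z_{j+2},z_{j+5}]$, and we take
$F=G$. Otherwise it is a fixed word of length $\nu_{j+4}$ on $[z_{j+2},z_{j+5}]$. On
that interval the letter following it in $\mu(x)$ is monotone in $x$, and it differs
at $z_{j+3}$ and $z_{j+4}$ by the definition of $\nu_{j+4}$. So we take $F=P_4$ and a
suitable $c\in D_{j+4}$.
\end{proof}

\subsection{Claims and Refutations}\label{S Claims}

For the rest of \S\,\ref{S Align} fix two $n$-listings of a word $w$, and put
\[
\ell=\lceil\log(n+1)\rceil,\qquad\eta=\ell^{-7}.
\]
We assume that $n$ is larger than a suitable absolute constant; smaller $n$ are
handled by table lookup. By Fact~\ref{F approx}, for each distance $A$ between two
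cuts of one listing the circuit has integer estimates $\lo(A)\leq A\leq\hi(A)$ with
$\hi(A)-\lo(A)\leq\eta A$. We say that $A\geq B$ is \emph{certified} if
$\lo(A)\geq\hi(B)$, and that $A>B$ is certified if $\lo(A)>\hi(B)$. Here $A$ and $B$
may come from different listings. The cuts of a segment are numbered from its left end.

\begin{definition}[Claim]
A \emph{claim} $C=(X^-,X^+,Y)$ consists of two segments $X^-\pre X^+$ of the first
listing with the same left end, and a segment $Y$ of the second listing. Its
\emph{size} is $|C|=\max\{|X^+|,|Y|\}$ and its \emph{width} is $|X^+|-|X^-|$.

The claim is \emph{true} if $X^-\pre Y\pre X^+$. It is \emph{off by $d$}, where
$d\geq1$, if one of $X^+$ and $Y$ is a prefix of the other and $|Y|$ is at distance
$d$ from the interval $[|X^-|,|X^+|]$.
\end{definition}

\begin{definition}[Bracket]
A \emph{bracket} for $C$ consists of a cut $x^-$ of $X^-$, a cut $x^+$ of $X^+$ and a
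cut $y$ of $Y$ such that both inequalities in
\[
|X^-|-x^-\ \geq\ |Y|-y\ \geq\ |X^+|-x^+
\]
are certified. A tuple of brackets $(x_i^-,x_i^+,y_i)$ determines the tuple
$\bar y=(y_i)_i$ and the \emph{box} $\prod_i[x_i^-,x_i^+]$.
\end{definition}

\begin{definition}[Rules]\label{D rules}
A claim $C=(X^-,X^+,Y)$ is \emph{refuted} if one of the following holds.
\begin{enumerate}
\item One of $|X^-|>|Y|$ and $|Y|>|X^+|$ is certified.
\item For some numerical probe and some tuple of brackets, the probe is defined on $Y$
at $\bar y$, and it does not take the same value on $X^+$ anywhere in the box.
\end{enumerate}
A claim $(X_1^-,X_1^+,Y_1)$ \emph{follows from} $C$ if there are four brackets for $C$
such that $G$ has the value $Y_1$ on $Y$ at $\bar y$, and every value $V$ that $G$
takes on $X^+$ in the box satisfies $X_1^-\pre V\pre X_1^+$.
\end{definition}

Both notions are in $\ACO$. They quantify over constantly many addresses, and they
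compare words only within one listing.

\begin{lemma}[Soundness]\label{L sound}
A true claim is not refuted, and every claim that follows from it is true.
\end{lemma}
\begin{proof}
Let $X^-\pre Y\pre X^+$. Certified inequalities hold, so rule (1) does not apply.
Every bracket satisfies
\[
x^-\leq y+|X^-|-|Y|\leq y\leq y+|X^+|-|Y|\leq x^+.
\]
Hence $\bar y$ lies in the box. Since $Y\pre X^+$, a probe has the same value at
$\bar y$ on $X^+$ as on $Y$. Both assertions follow.
\end{proof}

\subsection{From Wrong Claims to Short Refutations}\label{S Short}

We will pass from a claim to a smaller one through the monotone function of
Lemma~\ref{L local}. The ratio between the width and the error must not grow by a
constant factor in this step, because the number of steps is unbounded. The following
lemma takes care of that.

\begin{lemma}[Averaging]\label{L average}
Let $e\geq0$ and $d\geq1$ be integers and let $K=(\ell^2+1)(e+d)$. Let
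$t:[c-K,c+K]\to[0,n]$ be monotone with $t(c-1)\neq t(c+1)$. Then there is an $x$ with
$[x-e,x+d]\subseteq[c-K,c+K]$, $t(x+d)\neq t(x)$ and
\[
\frac{|t(x)-t(x-e)|}{|t(x+d)-t(x)|}\leq\Bigl(1+\frac1\ell\Bigr)\frac ed.
\]
By reflection, the same holds with $x+e$ and $x-d$ in place of $x-e$ and $x+d$.
\end{lemma}
\begin{proof}
Assume that $t$ is non-decreasing. Put $h=e+d$ and $M_j=t(c+jh)-t(c-jh)$. We have
$M_1\geq1$ and $M_{\ell^2+1}<2^\ell\leq(1+1/\ell)^{\ell^2}$. So
$M_{j+1}\leq(1+1/\ell)M_j$ for some $j\in[1,\ell^2]$.

Let $x$ range over $[c-jh-d,\ c+jh]$. Every unit step within $[c-jh,c+jh]$ lies in
exactly $d$ of the intervals $[x,x+d]$. The intervals $[x-e,x]$ are contained in
$[c-(j+1)h,c+(j+1)h]$, and each unit step lies in at most $e$ of them. Therefore
\[
\sum_x\bigl(t(x+d)-t(x)\bigr)\geq dM_j>0
\quad\text{and}\quad
\sum_x\bigl(t(x)-t(x-e)\bigr)\leq eM_{j+1}.
\]
Among the $x$ with $t(x+d)>t(x)$, some has a ratio of at most $eM_{j+1}/(dM_j)$.
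\end{proof}

To keep the description of a step short, we take its cuts from a sparse set.

\begin{lemma}[Grids]\label{L grid}
For each $s\in[0,n]$ one can compute in $\ACO$ from a listing a set of cuts, the
\emph{$s$-grid}, with the following properties.
\begin{enumerate}
\item Any $s+1$ consecutive cuts include a grid cut.
\item Any $M$ consecutive cuts include at most $(\ell+1)(2M/(s+1)+2)$ grid cuts.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a dyadic subinterval of $[0,2^\ell-1]$ \emph{heavy} if the upper estimate of
Fact~\ref{F approx} for the number of cuts addressed in it exceeds $s$. An interval
with at least $s+1$ cuts is heavy, and a heavy interval has at least $(s+1)/2$ cuts.
Each heavy interval contributes to the grid the first cut in its right half, if there
is one. A heavy interval of length one contributes its only cut.

For (1), the smallest dyadic interval containing the $s+1$ cuts is heavy and
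contributes one of them. For (2), consider the heavy intervals of one length that
contribute one of the $M$ cuts. They are disjoint, and all but at most two of them
contain only cuts from among these $M$. There are $\ell+1$ lengths.
\end{proof}

A \emph{description} consists of two quadruples of cuts of the first listing and one
quadruple of cuts of the second. Evaluate $G$ on $w$ at the three quadruples,
obtaining segments $V^-$, $V^+$ and $Y$. If $V^-\pre V^+$, then the description
\emph{describes} the claim $(X^-,V^+,Y)$, where $X^-$ is the initial part of the
segment $V^+$ that spells $V^-$. This claim is computable from the description in
$\ACO$, without reference to any other claim.

\begin{proposition}\label{P step}
Let $C$ be a claim of width $e$ that is off by $d\geq e$ and is not refuted. Then a
claim $C_1$ with the following properties follows from $C$.
\begin{enumerate}
\item $C_1$ is off by some $d_1$, and its width $e_1$ satisfies
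$e_1/d_1\leq e/d+10/\ell$.
\item $|C_1|\leq|C|/\ell$, and the segments of $C_1$ lie inside those of $C$.
\item For some $s$ of the form $2^j-1$ with $j\leq\ell$, the claim $C_1$ has a
description by cuts of the $s$-grids. In each listing, these cuts and the segments of
$C_1$ lie in an interval with at most $\ell^6$ cuts of the $s$-grid.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C=(X^-,X^+,Y)$ and let $Z$ be the longer of $X^+$ and $Y$. Since rule (1) does
not apply, we have $d\leq2\eta|C|$. Put
\[
R=\ell^3d,\qquad m=\min\{|X^-|,|Y|\}=|C|-e-d,\qquad W=[m-800R,\ m].
\]
As $|C|\geq\ell^7d/2$, the set $W$ is an interval of cuts of each of $X^-$, $X^+$ and
$Y$. At cuts from $W$, a probe has the same value on $X^+$, on $Y$ and on $Z$. Let
$s+1$ be the largest power of two that is at most $1+d/\ell$. Then $s\leq d/\ell$ and
$s+1>d/(2\ell)$.

\medskip\noindent
\emph{Brackets.}
Let $q$ be a cut with $[q-3d,q+3d]\subseteq W$, and put $p^-=q+|X^-|-|Y|$ and
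$p^+=q+|X^+|-|Y|$. By Lemma~\ref{L grid} we can choose cuts
\begin{align}
x^-\in[p^--2s,\ p^--s],\qquad x^+\in[p^++2s,\ p^++3s],\qquad y\in[q,\ q+s]
\label{E bracket}
\end{align}
from the $s$-grids of the respective listings. They are within distance
$e+d+3s\leq3d$ of $q$. Both inequalities in the definition of a bracket hold with a
margin of at least $s$. The distances involved are at most $801R$. So the sum of two
estimation errors is an integer that is at most $1602\eta R<s+1$, and the inequalities
are certified. We call (\ref{E bracket}) the \emph{bracket at $q$}.

\medskip\noindent
\emph{Choice of the probe.}
Apply Lemma~\ref{L local} to $Z$, $R$ and $W$, obtaining $F$, $a_1,\dots,a_k$, $c$ and
$t$. For the parameters use the brackets at $a_1,\dots,a_k$. Their cuts are within
distance $3d\leq R$ of the $a_i$, so the value of $F$ will depend only on the variable.

Let $\tau=t$ if $F$ is numerical and $\tau(x)=|t(x)|$ if $F=G$. Put $e'=e+5s$ and
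$d'=d-3s$, so that $d'\geq1$ and $e'+d'\leq3d$. We apply Lemma~\ref{L average} to
$\tau$, $e'$ and $d'$, and choose the bracket for the variable as follows.
\begin{itemize}
\item If $|Y|=|X^+|+d$, take $x$ as in the lemma and use the bracket at $q=x+d'$.
Then $p^+=x-3s$, and hence $x-e'\leq x^-\leq x^+\leq x$ and $y\geq x+d'$.
\item If $|Y|=|X^-|-d$, take $x$ as in the reflected version and use the bracket at
$q=x-d'-s$. Then $p^-=x+2s$, and hence $x\leq x^-\leq x^+\leq x+e'$ and $y\leq x-d'$.
\end{itemize}
In both cases all cuts involved, and all cuts within distance $3d$ of $q$, are within
distance $(3\ell^2+7)d\leq R$ of $c$. The values of $F$ in the box lie between
$t(x^-)$ and $t(x^+)$, and its value at $\bar y$ is $t(y)$. Since $\tau$ is monotone,
$\tau(y)$ is at some distance $d_1\geq1$ from the interval spanned by $\tau(x^-)$ and
$\tau(x^+)$. The length $e_1$ of that interval satisfies
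\[
\frac{e_1}{d_1}\leq\Bigl(1+\frac1\ell\Bigr)\frac{e+5s}{d-3s}
\leq\Bigl(1+\frac1\ell\Bigr)\frac{e/d+5/\ell}{1-3/\ell}\leq\frac ed+\frac{10}\ell,
\]
where the last step uses $e\leq d$ and that $\ell$ is large.

\medskip\noindent
\emph{The new claim.}
If $F$ were numerical, then rule (2) would refute $C$. So $F=G$, and the values of $t$
form a chain under $\pre$. Form a description from the four lower bracket cuts, the
four upper bracket cuts and $\bar y$. Order the first two quadruples so that the
shorter of $t(x^-)$ and $t(x^+)$ comes first. The described claim $C_1$ follows from
$C$, has width $e_1$ and is off by $d_1$. This proves (1).

The segments of $C_1$ lie within the copies of $W$ in $X^+$ and in $Y$. Hence
$|C_1|\leq800\ell^3d\leq1600\ell^{-4}|C|\leq|C|/\ell$, which gives (2). Finally,
$R/(s+1)\leq2\ell^4$, so by Lemma~\ref{L grid} each copy of $W$ contains $O(\ell^5)$
grid cuts. This gives (3).
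\end{proof}

\subsection{Proof of Theorem~\ref{T align}}\label{S Proof Align}

\begin{proof}
Given an occupied slot of each listing, let $p$ and $q$ be the cuts that they address,
and let $C_0=(w[0,p),w[0,p),w[0,q))$. If $p=q$, then $C_0$ is true. Otherwise it has
width $0$ and is off by $|p-q|$.

A \emph{schedule} consists of a number $k\leq\ell/\log\ell$, the address of one
\emph{base cut} in each listing, and $k$ records. A record consists of a number
$j\leq\ell$ and twelve non-zero integers from $[-\ell^6,\ell^6]$. An integer $i>0$
denotes the $i$-th cut of the $(2^j-1)$-grid at or after the base cut, and $-i$
denotes the $i$-th one before the base cut. The first eight integers refer to the
first listing and the last four to the second, so a record denotes a description.
Counts below $\ell^7$ are exact by Fact~\ref{F approx}, so these cuts are computable
in $\ACO$. A record has $O(\log\ell)$ bits and a schedule has $O(\ell)$ bits. Hence
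there are only polynomially many schedules.

For each schedule the circuit computes, in parallel, the claims $C_1,\dots,C_k$
described by the records. It checks that they all exist, that each $C_i$ follows from
$C_{i-1}$, and that $C_k$ is refuted. It answers $p\neq q$ if some schedule passes
these checks. This circuit has constant depth and polynomial size.

If $p=q$, then no schedule passes, by Lemma~\ref{L sound}. Let $p\neq q$. Starting
from $C_0$, apply Proposition~\ref{P step} until the claim is refuted. Sizes are
positive, start below $2^\ell$ and shrink by a factor $\ell$ in each step. So there
are at most $\ell/\log\ell$ steps. Throughout, the ratio of width to error is at most
$10/\log\ell\leq1$, so the proposition remains applicable.

Take the left ends of the segments of the last claim as base cuts. By Point (2) they
lie in the segments of all earlier claims. By Point (3) every step is therefore
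denoted by a record. The resulting schedule passes the checks.
\end{proof}

\section{Visibly Pushdown Languages Equivalent to Padded Majority}\label{S Spectrum}

This section proves the main theorem.

\begin{theorem}[Spectrum]\label{T spectrum}
For every admissible function $T$ there is a one-turn VPL $L_T$ with
$L_T\cdeq\MAJ_T$.
\end{theorem}

We build a weighted graph from $T$ in \S\,\ref{S Graph} and the language $L_T$ from
the graph in \S\,\ref{S Language}. The theorem then follows from
Lemma~\ref{L VPL} and Propositions~\ref{P lower} and~\ref{P upper}.

\subsection{A Graph with a Potential}\label{S Graph}

Deterministic logarithmic space has the same power as deterministic two-way multihead
finite automata~\cite{Hartmanis72}. So there is such an automaton $\calM$ that accepts
$0^i10^{N-i-1}$ if, and only if, $i<T(N)$. We may assume that its heads stay on the
$N$ letters and can sense the two ends. We may also assume that on each input it has a
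single accepting configuration $\gamma_{\mathrm{acc}}$, which has no successor. Let
$\gamma_{\mathrm{init}}$ be the initial configuration. A configuration consists of a
state and the head positions, so it has $O(\log N)$ bits.

\begin{definition}\label{D graph}
For $N\geq1$ the \emph{vertices of length $N$} are
\[
\langle z\rangle,\qquad\langle z,i,\gamma\rangle,\qquad\langle z,i,j\rangle.
\]
Here $z\in\{0,1\}^N$, $i$ is a position with $z_i=0$, $\gamma$ is any configuration of
$\calM$ on $0^i10^{N-i-1}$, and $j\in[0,N-1]$. The set $E_0$ of \emph{edges of weight
$0$} contains a loop at every vertex and the edges
\[
\langle z\rangle\to\langle z,i,\gamma_{\mathrm{init}}\rangle,\qquad
\langle z,i,\gamma\rangle\to\langle z,i,\gamma'\rangle,\qquad
\langle z,i,\gamma_{\mathrm{acc}}\rangle\to\langle z,i,0\rangle,
\]
where $\gamma'$ is the successor of $\gamma$. The set $E_1$ of \emph{edges of weight
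$1$} consists of
\[
\langle z,i,j\rangle\to\langle z,i,j+1\rangle\ \ (j<N-1),\qquad
\langle z,i,N-1\rangle\to\langle z'\rangle,
\]
where $z'$ is obtained from $z$ by setting bit $i$ to $1$.
\end{definition}

So for $i<T(N)$, bit $i$ can be set along a path of weight $N$ and of length polynomial
in $N$. For $i\geq T(N)$ the path is interrupted.

We write a vertex of length $N$ as a word of length $N$ over a finite alphabet
$\Gamma$. The letter at position $p$ records the bit $z_p$, whether $p=0$, whether
$p=i$, and which heads are at $p$ or whether $p=j$. The first letter also records the
kind of the vertex and the state of $\calM$. Let $V\subseteq\Gamma^+$ be the set of
vertices. Read as languages over $\Gamma$ and $\Gamma\times\Gamma$, the sets $V$,
$E_0$ and $E_1$ are first-order definable with the order predicate. Hence they are
regular and in $\ACO$.

\begin{lemma}[Potential]\label{L potential}
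There is a function $f:V\to\mathbb Z$ with the following properties.
\begin{enumerate}
\item $f(v')-f(v)=\delta$ for all $(v,v')\in E_\delta$ and $\delta\in\{0,1\}$.
\item $-N\leq f(v)\leq N(T(N)+1)$ for all vertices $v$ of length $N$.
\item $f$ is computable in $\ACO$ with an oracle for $\MAJ_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\#z$ be the number of ones among the first $T(N)$ bits of $z$. Let $\iota=0$ if
$i<T(N)$ and $\iota=1$ otherwise. Define
\begin{align*}
f\langle z\rangle&=N\cdot\#z,\\
f\langle z,i,\gamma\rangle&=
\begin{cases}
N\cdot\#z-\iota N&\text{if the run from $\gamma$ reaches $\gamma_{\mathrm{acc}}$,}\\
N\cdot\#z&\text{otherwise,}
\end{cases}\\
f\langle z,i,j\rangle&=N\cdot\#z-\iota N+j.
\end{align*}
The run from $\gamma_{\mathrm{init}}$ reaches $\gamma_{\mathrm{acc}}$ only if
$\iota=0$. A configuration with a successor reaches $\gamma_{\mathrm{acc}}$ if, and
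only if, its successor does. Hence $f$ is constant along $E_0$. It increases by one
along $E_1$, because $\#z'=\#z+1-\iota$. Point (2) is immediate. For (3), compute
$\#z$ by Remark~\ref{R count}; the remaining terms are functions of $O(\log N)$ bits.
\end{proof}

\subsection{The Language $L_T$}\label{S Language}

Let $\circ\notin\Gamma$ be a \emph{blank}. A \emph{row} is a word in
$(V\cup\{\circ\})^+$. First letters of vertices are marked, so a row factorizes
uniquely into blanks and vertices. We call the latter its \emph{islands}.

\begin{definition}[Compatible Rows]
Rows $x$ and $y$ are \emph{compatible} if they have equally many blanks and equally
many islands, and the following holds for their $i$-th islands $x_i$ and $y_i$, for
all $i$. The number of blanks before $y_i$ exceeds the number of blanks before $x_i$
by some $\delta_i\in\{0,1\}$, and $(x_i,y_i)\in E_{\delta_i}$.
\end{definition}

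\begin{example}
If $(u,v)\in E_1$, then $x=uuu{\circ}vv$ and $y=u{\circ}vvvv$ are compatible. The
change from $u$ to $v$ need not happen at the same island in both rows.
\end{example}

The call letters of $L_T$ are the letters of $\Gamma\cup\{\circ\}$, the return letters
are barred copies of them, and $c$ is the only internal letter. Let $h$ be the
morphism with $h(\circ)=\bar\circ\,c$ and $h(a)=\bar a$ for $a\in\Gamma$. We define
\[
L_T=\{x\,h(y)^R\mid x\text{ and }y\text{ are compatible rows}\}.
\]
Thus a blank takes up one position in the first half and two in the second.

\begin{lemma}\label{L VPL}
$L_T$ is a one-turn VPL.
\end{lemma}
\begin{proof}
Two rows are compatible if, and only if, they are a concatenation of pairs of the forms
\[
(\circ,\circ),\qquad(v,v')\in E_0,\qquad
(v_1\cdots v_k\,\circ,\ \circ\,v_1'\cdots v_k')\text{ with all }(v_j,v_j')\in E_1.
\]
The pairs of the third form collect the maximal sequences of islands with
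$\delta_i=1$ that are not separated by blanks. In each pair the two words have equal
length. A finite automaton that reads both words synchronously recognizes the third
form by delaying one of them by one letter. So the compatible pairs form a regular
language over pairs of letters. A visibly pushdown automaton pushes $x$. It then pops
one letter for each return and runs a finite automaton for the reversal of this
language, while checking that $c$ occurs exactly in front of each $\bar\circ$.
\end{proof}

\subsection{From Majority to $L_T$}

The idea is to walk through the graph slowly, setting the bits of the input one after
the other. Setting a bit inserts $N$ blanks. They take up the room of one island in the
first half and of two islands in the second half, so the layout of both halves can be
fixed in advance.

\begin{proposition}\label{P lower}
$\MAJ_T\cd L_T$. On inputs of length $N$ the reduction makes queries of lengths
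between $N$ and $N^{O(1)}$.
\end{proposition}
\begin{proof}
Let $t=T(N)$ and let $z_0,\dots,z_{t-1}$ be the first $t$ input bits. It suffices to
test $\sum_iz_i=e$ for each $e\in[0,t]$ by one query.

For $i\in[0,t]$ put $z^{(i)}=z_0\cdots z_{i-1}0^{N-i}$. Choose $H=N^{O(1)}$ so large
that for each $i<t$ there is a path of exactly $H$ edges from $\langle z^{(i)}\rangle$
to $\langle z^{(i+1)}\rangle$ of the following kind. If $z_i=0$, it consists of loops.
If $z_i=1$, it sets bit $i$ as in Definition~\ref{D graph} and then uses loops. Its
weight is $Nz_i$. Concatenate these paths to $v_0,\dots,v_M$, where $M=tH$. Let
$\omega_r$ be the weight of the edge that enters $v_r$, and let $\omega_0=0$.

Put $B=t+2$. For $r=(i+1)H$ let $n_r=B-z_i$ and $n_r'=B-2z_i$. For all other $r$ let
$n_r=n_r'=B$. Finally, increase $n_M'$ by $e$. Define the rows
\[
x=\prod_{r=0}^M\circ^{\omega_r}v_r^{\,n_r}\qquad\text{and}\qquad
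y=\prod_{r=0}^M\circ^{\omega_r}v_r^{\,n_r'}.
\]

We claim that they are compatible if, and only if, $\sum_iz_i=e$. Let
$A_r=n_0+\dots+n_r$ and $A_r'=n_0'+\dots+n_r'$. Then $A_M-A_M'=\sum_iz_i-e$, so the
condition is necessary. Assume that it holds. For $r<M$ the difference $A_r-A_r'$ is a
prefix sum of $z_0,\dots,z_{t-1}$, and $n_{r+1}'\geq t$. Hence
\[
A_r'\leq A_r\leq A_{r+1}'.
\]
So if an island of $x$ comes from the factor with index $r$, then the island of $y$
with the same number comes from the factor with index $r$ or $r+1$. In the first case
the two islands are equal and are preceded by equally many blanks. In the second case
they form an edge of weight $\omega_{r+1}$, and the numbers of blanks before them
differ by $\omega_{r+1}$. This proves the claim.

It remains to compute the query $x\,h(y)^R$. Apart from the last $e$ islands of $y$,
the factors with indices $iH+1,\dots,(i+1)H$ have total length
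\[
Nz_i+N(HB-z_i)=NHB\ \text{ in }x,\qquad
2Nz_i+N(HB-2z_i)=NHB\ \text{ in }h(y).
\]
So their location does not depend on the input, and their internal layout depends only
on $z_i$. Each letter in them is determined by $z_i$ and at most one further input
bit. Thus the query is computable in constant depth.
\end{proof}

\subsection{From $L_T$ to Majority}

In compatible rows the numbers of blanks between corresponding islands may differ, so
the rows are not two listings of one word. They become so after subtracting the
potential.

\begin{proposition}\label{P upper}
$L_T\cd\MAJ_T$. On inputs of length $n$ the reduction makes queries of length at most
$n$.
\end{proposition}
\begin{proof}
First check in $\ACO$ that the input has the form $x\,h(y)^R$ for rows $x$ and $y$. We
work with $x$ and $h(y)$. Compute the potentials of all islands by
Lemma~\ref{L potential}.

\medskip\noindent
\emph{The two words.}
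Let $x_0,\dots,x_{m-1}$ be the islands of $x$. Let $s_i$ be the number of blanks
directly before $x_i$, and let $s_m$ be the number of blanks at the end of $x$. Give
$x_i$ the \emph{label} $(N_i,g_i)$, where
\[
N_i=|x_i|,\qquad g_i=s_i-f(x_i)+f(x_{i-1}),
\]
and $f(x_{-1})$ is read as $0$. Define $s_i'$ and $(N_i',g_i')$ for $y$ in the same
way. Each label is computed from an island and its predecessor, without knowing $i$.
If $x$ and $y$ are compatible, then by Lemma~\ref{L potential}
\[
\sum_{j\leq i}(s_j'-s_j)=\delta_i=f(y_i)-f(x_i)
\]
for all $i<m$. So in that case the two rows have the same sequence of labels.

\medskip\noindent
\emph{The two listings.}
Let $p_i$ be the cut of $x$ at which $x_i$ ends, and let $p_i'$ be the cut of $h(y)$ at
which $h(y_i)$ ends. Store the labels in the slots $p_i$ and $p_i'$, respectively, with
the coordinates
\[
p_i-f(x_i)=\sum_{j\leq i}(N_j+g_j)\qquad\text{and}\qquad
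p_i'-2f(y_i)=\sum_{j\leq i}(N_j'+2g_j').
\]
The left-hand sides show that the coordinates are computable. The right-hand sides
show that they are prefix sums of a function of the label, as required.

For the serial numbers, consider islands of one row with the same label and the same
coordinate. They have a common length $N$, so their slots are at least $N$ apart. By
Lemma~\ref{L potential} their slots are also at most $2N(T(n)+2)$ apart. Divide this
many slots in front of a given island into $2T(n)+4$ intervals of length $N$. Each
interval holds at most one island with the same label and coordinate. So the serial
number is obtained by counting $2T(n)+4$ bits, which is possible by
Remark~\ref{R count}. After encoding labels as numbers and appending empty slots, we
have two $n'$-listings for some $n'=n^{O(1)}$.

\medskip\noindent
\emph{The test.}
Run the circuit of Theorem~\ref{T align} on these listings. Check that its output is
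an order-preserving bijection between the islands of $x$ and those of $y$. If so, it
pairs $x_i$ with $y_i$. Check that $(x_i,y_i)\in E_{\delta_i}$ for some $\delta_i$,
which is then unique. Finally check that
\[
s_i'-s_i=\delta_i-\delta_{i-1}\quad\text{for all }i\in[0,m],
\qquad\text{where }\delta_{-1}=\delta_m=0.
\]
All these checks are in $\ACO$. If they succeed, then summing the last equations shows
that $x$ and $y$ are compatible. Conversely, if the rows are compatible, then the two
listings list the same word. The alignment circuit then finds the bijection, and all
checks succeed.
\end{proof}

\section{Discussion}\label{S Discussion}

\subsection{Between $\ACO$ and Modular Counting}

\begin{corollary}\label{C intermediate}
Let $T$ be admissible with $T(n)\in n^{o(1)}$ and $T(n)\notin(\log n)^{O(1)}$, for
instance $T(n)=2^{\lfloor\sqrt{\log n}\rfloor}$. Then the following hold.
\begin{enumerate}
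\item $L_T\notin\ACO[p]$ for every prime $p$. In particular $L_T\notin\ACO$.
\item There is no $m\geq2$ with $\MOD_m\cd L_T$. Every regular language that reduces
to $L_T$ is in $\ACO$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Otherwise the majority of $T(n)$ bits would have circuits with $\MOD_p$ gates of
constant depth and size $n^{O(1)}$. By Fact~\ref{F RS} this gives
$T(n)\in(\log n)^{O(1)}$.

(2) Let $q$ be a prime factor of $m$. If $\MOD_m\cd L_T$, then $\MOD_q\cd\MAJ_T$. On
inputs of length $n$, each oracle gate depends on at most $T(n^{O(1)})=n^{o(1)}$
inputs. Fact~\ref{F RS}, with any prime $p\neq q$, gives $n\leq n^{o(1)}$, a
contradiction. The second statement follows because some $\MOD_m$ reduces to every
regular language outside $\ACO$~\cite{BCST92}.
\end{proof}

We do not need the definition of an intermediate VPL from~\cite{GG26}. We only use
that the languages $\calL_{k,l}$ are intermediate, together with the theorem quoted in
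the introduction.

\begin{corollary}\label{C conjectures}
Some intermediate VPLs are in $\ACO$ and some are not. In particular, both conjectures
of~\cite{GG26} are false.
\end{corollary}
\begin{proof}
The languages $\calL_{k,l}$ are in $\ACO\subseteq\ACCO$ by Corollary~\ref{C Lkl}. The
language of Corollary~\ref{C intermediate} is neither in $\ACO$ nor $\ACCO(m)$-hard
for any $m\geq2$. So it is equivalent to a finite disjoint union of intermediate VPLs,
and one of these is outside $\ACO$.
\end{proof}

\subsection{The Depth of Polynomial-Size Circuits}

The condition $D(n^2)\in O(D(n))$ below has the role that mildness has
in~\cite{GM26a}: it lets lower bounds pass through reductions.

\begin{corollary}\label{C depth}
Let $D:\N_{>0}\to\N_{>0}$ be non-decreasing and computable from $1^n$ in space
$O(\log n)$. Assume that $D(n)\in O(\log n/\log\log n)$ and $D(n^2)\in O(D(n))$. Then
there is a one-turn VPL in
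\[
\SD(n^{O(1)},O(D))\setminus\SD(n^{O(1)},o(D)).
\]
\end{corollary}
\begin{proof}
Let $T(1)=1$ and $T(n)=\min\{n,\lceil\log n\rceil^{D(n)}\}$ for $n\geq2$. This
function is admissible, and $\log T(n)\in\Theta(D(n)\log\log n)$.

The majority of at most $T(n)$ bits has circuits of fan-in two, size $T(n)^{O(1)}$ and
depth $O(\log T(n))$. Cut such a circuit into layers of depth
$\lfloor\log\log n\rfloor$. Each gate depends on at most $\log n$ values from below
its layer, so it has a disjunctive normal form of size $O(n)$ in these values. This
gives polynomial size and depth $O(D(n))$. By Proposition~\ref{P upper} the same bounds
hold for $L_T$.

Suppose that $L_T$ has polynomial-size circuits of depth $o(D)$. Depths are positive,
so $D$ tends to infinity. By Proposition~\ref{P lower} and $D(n^2)\in O(D(n))$, the
majority of $T(n)$ bits has circuits of size $n^{O(1)}$ and depth $o(D(n))$.
Fact~\ref{F RS} then gives $\log T(n)\in o(D(n)\log\log n)$, a contradiction.
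\end{proof}

\subsection{Constant-Depth Degrees}

\begin{corollary}\label{C orders}
For every countable partial order $(P,\preceq)$ there are one-turn VPLs
$(K_u)_{u\in P}$ such that $K_u\cd K_v$ if, and only if, $u\preceq v$.
\end{corollary}
\begin{proof}
Call $A\subseteq\N$ \emph{periodic} if it is a union of residue classes modulo some
number. The periodic sets form a countable atomless Boolean algebra, and every
countable partial order embeds into such an algebra. So it suffices to embed the
periodic sets, ordered by inclusion.

Let $a_0=2$ and $a_{j+1}=2^{a_j}$. For periodic $A$ the function
\[
T_A(n)=\max\bigl(\{1\}\cup\{a_j\mid j\in A,\ a_j\leq n\}\bigr)
\]
is admissible. If $A\subseteq B$, then $T_A\leq T_B$, and so
$\MAJ_{T_A}\cd\MAJ_{T_B}$ by Remark~\ref{R count}.

Otherwise $A\setminus B$ is infinite. Fix $k\in\N$ and let $n=a_j$ for a large
$j\in A\setminus B$. Then $T_A(n)=n$, whereas $T_B(n^k)\leq a_{j-1}=\log n$. A
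reduction from $\MAJ_{T_A}$ to $\MAJ_{T_B}$ would thus give $n\leq(\log n)^{O(1)}$ for
infinitely many $n$, by Fact~\ref{F RS}. Hence $A\mapsto L_{T_A}$ is the required
embedding, by Theorem~\ref{T spectrum}.
\end{proof}

\section{Conclusion}\label{S Conclusion}

Every admissible padding of majority is constant-depth equivalent to a one-turn
visibly pushdown language. The gap between $\ACO$ and modular counting, which holds for
regular languages, therefore disappears with a single visible stack that turns once.
All well-behaved depth bounds up to $\log n/\log\log n$ occur, and the degrees contain
every countable partial order. The tool behind the upper bounds is that constant-depth
circuits can align two copies of a word without being able to count.

We have not determined all degrees of visibly pushdown languages. We do not know
whether every intermediate VPL is equivalent to some $\MAJ_T$ for a not necessarily
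admissible $T$. Our circuits are nonuniform, and we have made no attempt to minimize
their depth or the degree of their size bound. It would be interesting to know how
small constant-depth circuits for $\calL_{1,2}$ can be, and whether the gaps
of~\cite{GM26a,GM26b} for sublinear numbers of gates persist for visibly pushdown
languages.

\begin{thebibliography}{99}

\bibitem{Ajtai93}
M.~Ajtai.
Approximate counting with uniform constant-depth circuits.
In \emph{Advances in Computational Complexity Theory}, DIMACS Series~13, pages 1--20.
AMS, 1993.

\bibitem{AM04}
R.~Alur and P.~Madhusudan.
Visibly pushdown languages.
In \emph{STOC 2004}, pages 202--211.

\bibitem{AmbosSpies85}
K.~Ambos-Spies.
Sublattices of the polynomial time degrees.
\emph{Information and Control}, 65(1):63--84, 1985.

\bibitem{BFM23}
P.~Barcel\'o, D.~Figueira, and R.~Morvan.
Separating automatic relations.
In \emph{MFCS 2023}. arXiv:2305.08727.

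\bibitem{BCST92}
D.~A.~M. Barrington, K.~Compton, H.~Straubing, and D.~Th\'erien.
Regular languages in $\mathrm{NC}^1$.
\emph{Journal of Computer and System Sciences}, 44(3):478--499, 1992.

\bibitem{CSV84}
A.~K. Chandra, L.~Stockmeyer, and U.~Vishkin.
Constant depth reducibility.
\emph{SIAM Journal on Computing}, 13(2):423--439, 1984.

\bibitem{CV86}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1):32--53, 1986.

\bibitem{Dymond88}
P.~W. Dymond.
Input-driven languages are in $\log n$ depth.
\emph{Information Processing Letters}, 26(5):247--250, 1988.

\bibitem{GG26}
S.~G\"oller and N.~Grosshans.
The $\mathrm{AC}^0$-complexity of visibly pushdown languages.
\emph{Logical Methods in Computer Science}, 22(3:5), 2026.
Extended abstract in \emph{STACS 2024}. arXiv:2302.13116.

\bibitem{GM26a}
S.~G\"oller and A.~Manuel.
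Rational reductions and regular languages of constant circuit complexity.
arXiv:2609.18484, 2026.

\bibitem{GM26b}
S.~G\"oller and A.~Manuel.
A circuit complexity trichotomy for regular languages.
arXiv:2611.03615, 2026.

\bibitem{Hartmanis72}
J.~Hartmanis.
On non-determinancy in simple computing devices.
\emph{Acta Informatica}, 1:336--344, 1972.

\bibitem{KK19}
D.~Kempa and T.~Kociumaka.
String synchronizing sets: sublinear-time BWT construction and optimal LCE data
structure.
In \emph{STOC 2019}, pages 756--767.

\bibitem{Kopczynski16}
E.~Kopczy\'nski.
Invisible pushdown languages.
In \emph{LICS 2016}, pages 867--872.

\bibitem{KLL15}
A.~Krebs, K.-J. Lange, and M.~Ludwig.
Visibly counter languages and constant depth circuits.
In \emph{STACS 2015}, pages 594--607.

\bibitem{Ladner75}
R.~E. Ladner.
On the structure of polynomial time reducibility.
\emph{Journal of the ACM}, 22(1):155--171, 1975.

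\bibitem{Lothaire}
M.~Lothaire.
\emph{Combinatorics on Words}.
Addison-Wesley, 1983.

\bibitem{Mehlhorn80}
K.~Mehlhorn.
Pebbling mountain ranges and its application to DCFL-recognition.
In \emph{ICALP 1980}, pages 422--435.

\bibitem{Razborov87}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis with logical
addition.
\emph{Mathematical Notes}, 41(4):333--338, 1987.

\bibitem{SWA03}
S.~Schleimer, D.~S. Wilkerson, and A.~Aiken.
Winnowing: local algorithms for document fingerprinting.
In \emph{SIGMOD 2003}, pages 76--85.

\bibitem{Smolensky87}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In \emph{STOC 1987}, pages 77--82.

\bibitem{Smolensky93}
R.~Smolensky.
On representations by low-degree polynomials.
In \emph{FOCS 1993}, pages 130--138.

\end{thebibliography}

\end{document}
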